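\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,a4wide}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\lin}{\mathscr L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\uR}{\underline R}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Multiscale Analysis of Stochastic Standing Fronts for All Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider standing fronts of 1D bistable reaction-diffusion equations with small additive noise. Kr\"uger and Stannat decomposed the solution, on a fixed time interval, into a randomly shifted front, Gaussian fluctuations and a remainder. We prove a decomposition of this type on the whole time axis, with a remainder of second order in the noise amplitude and without stopping or conditioning. The mechanism is that localised noise pins the front. The position of the front follows a positive recurrent scalar diffusion, with an explicit error bound that is uniform in time. The sign condition on the reaction term and the decay rate of the noise that we require are shown to be sharp for pinning, up to borderline cases.
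\end{abstract}

\maketitle

\section{Introduction}

We study the stochastic reaction-diffusion equation
\begin{equation}\label{RDE}
dv=\big(v_{xx}+f(v)\big)\,dt+\eps\,dW,\qquad v(0)=\phi+\eps\eta,\qquad t>0,\ x\in\R,
\end{equation}
where $W$ is a $Q$-Wiener process, $\eps>0$ is small, and the diffusion and reaction constants have been scaled to one. The reaction term $f\in C^3(\R)$ is bistable and balanced: for some $a\in(0,1)$,
\begin{equation}\tag{\bf A1}
\begin{aligned}
&f(0)=f(a)=f(1)=0,\qquad f<0\text{ on }(0,a),\qquad f>0\text{ on }(a,1),\\
&f'(0)=-\mu_0^2,\quad f'(1)=-\mu_1^2\quad\text{with }\mu_0,\mu_1>0,\qquad \textstyle\int_0^1f=0 .
\end{aligned}
\end{equation}
The travelling wave then has speed zero. It is the increasing solution $\phi$ of $\phi''+f(\phi)=0$ with $\phi(-\infty)=0$, $\phi(0)=\frac12$, $\phi(+\infty)=1$. We write $\phi_\xi=\phi(\cdot-\xi)$ and $\Psi=\phi'/\|\phi'\|_{L^2}^2$, and translate other functions in the same way. The model case is the Nagumo equation, $f(v)=v(1-v)(v-\frac12)$, with $\mu_0=\mu_1=1/\sqrt2$ and $\phi(x)=(1+e^{-\mu_0x})^{-1}$.

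\medskip\noindent
Kr\"uger and Stannat \cite[Theorems 3.3 and 3.5]{KS} proved a multiscale decomposition for moving and standing fronts. For a standing front, fixed $T$ and $0<q<\frac12$, it states that
\begin{equation}\label{KS}
v(t)=\phi(\cdot+\eps C_0(t))+\eps u_0(t)+\eps r(t),\qquad \sup_{t\le T}\|r(t)\|_{H^1}\le\alpha(T)\,\eps^{1-2q}
\end{equation}
on an event whose probability tends to one. Here $C_0(t)=\lb\eta+W(t),\Psi\rb$, the process $u_0$ is Gaussian, and $\alpha(T)$ grows exponentially.

Longer times have been reached in several related settings. Orbital stability for exponentially long times was shown in \cite{HH,Mac}, and the distribution of the phase in this metastable regime was studied in \cite{AM}. For multiplicative noise, \cite{BHH} gives expansions of every order as long as $\log T\ll\eps^{-2}$. For standing fronts driven by space-time white noise, diffusion limits of the position on polynomial time scales go back to \cite{Fun,BDP,BB}. They were refined in \cite{XZZ}, and \cite{EFHP} treats pushed fronts with Wright--Fisher noise. In \cite{BBB} the position acquires a confining drift from boundary conditions.

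These results end at or before the first exit from a neighbourhood of the translates of $\phi$. With additive noise that exit occurs almost surely (Remark \ref{rem}). For a standing front the subsequent evolution is delicate. Neither state invades the other, so additional interfaces disappear only through their exponentially weak attraction, and nothing obvious prevents them from drifting apart. We know of no earlier result that describes \eqref{RDE} on the line beyond this exit time.

\medskip\noindent
We obtain such a description when the noise decays faster than the tails of the front, in the sense of ({\bf Q2}) below, and
\begin{equation}\tag{\bf A2}
f''(0)>0>f''(1).
\end{equation}
In \cite{KS}, condition ({\bf A2}) serves to establish properties of the linearisation. Here it makes the noisy region attract the front. Let $\xi(t)$ be a global minimiser of $\xi\mapsto\|v(t)-\phi_\xi\|_{L^2}$. Our main result, Theorem \ref{main}, shows that $\xi(t)$ has exponential moments bounded uniformly in $t$ and $\eps$. Under a nondegeneracy condition on the noise it also gives
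\[
v(t)=\phi_{\xi(t)}+\eps u_0(t)+\eps r(t),\qquad \sup_{t\ge0}\E\|r(t)\|_{H^1}\le C\eps ,
\]
\[
\E|\xi(t)-\Xi(t)|\le C\min\{\eps^2\sqrt{1+t},\,\eps\}\qquad\text{for all }t\ge0 .
\]
The process $\Xi$ solves a closed scalar equation
\begin{equation}\label{Xi}
d\Xi=\eps^2\beta(\Xi)\,dt-\eps\lb\Psi_\Xi,dW\rb,\qquad \Xi(0)=-\eps\lb\eta,\Psi\rb,
\end{equation}
with an explicit drift $\beta$, and $u_0$ is given by a linear stochastic partial differential equation along $\Xi$. On bounded intervals this yields \eqref{KS} with the loss $\eps^{-2q}$ removed.

Theorem \ref{sharp} shows that pinning fails if one of the signs in ({\bf A2}) is reversed. It also fails for suitable noise at every exponential decay rate below our threshold. Moving fronts and the borderline cases are not treated.

\medskip\noindent
The main new step is a pair of random barriers which remain valid from time zero on, whatever interfaces are created between them (Proposition \ref{pin}). Several tools are borrowed. The gradient dynamics for the phase comes from \cite{St,KS}, and comparison with shifted fronts from \cite{FM}. Energy-dissipation inequalities for interfaces were used in \cite{OR}, and correctors for the phase in \cite{XZZ}. Summing local errors against a decaying flow is a standard route to uniform estimates, see \cite{CDO}. Synchronisation of a reduced phase appears in \cite{KvW}.

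\section{Stochastic Reaction-Diffusion Equations near a Standing Front}

\subsection{Realisation as stochastic evolution equation}

Let $H=L^2(\R)$ with norm $\|\cdot\|$, and $V=H^1(\R)$. Write $W=\sum_kg_kW_k$ with independent Brownian motions $W_k$. Throughout we assume ({\bf A1}) and, for some $\kappa_0>0$,
\begin{gather}
\sup f'<\infty,\qquad |f'(w)|\le C(1+w^2),\tag{\bf B1}\\
f(w)\ge\kappa_0|w|\ \text{ for }w\le0,\qquad f(w)\le-\kappa_0(w-1)\ \text{ for }w\ge1,\tag{\bf B2}\\
0<\textstyle\sum_k\|g_k\|_V^2<\infty,\qquad \eta\in V\text{ is deterministic}.\tag{\bf Q1}
\end{gather}
Under ({\bf B1}) and ({\bf Q1}), equation \eqref{RDE} has a unique solution with $v-\phi\in C([0,\infty);V)$ \cite[Proposition 2.5]{KS}. Condition ({\bf B2}) is not made in \cite{KS}. It excludes further equilibria outside $[0,1]$.

We use ({\bf A2}) and the following condition only where stated:
\begin{equation}\tag{\bf Q2}
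\int\Big(\eta^2+\sum_kg_k^2\Big)\rho\,dx<\infty,\qquad \rho(x)=e^{\lambda_0x}+e^{-\lambda_1x},\quad\text{for some }\lambda_0>\mu_0,\ \lambda_1>\mu_1 .
\end{equation}
We may take $\lambda_i<2\mu_i$ and $\kappa_0<\min\mu_i^2$. When ({\bf Q2}) is not assumed, we set $\rho=0$ and fix any $\lambda_i\in(\mu_i,2\mu_i)$. The reflection $v\mapsto1-v(-\,\cdot)$ preserves all assumptions and exchanges the indices $0$ and $1$. We therefore mostly treat the index $0$ and write $\mu=\mu_0$, $\lambda=\lambda_0$.

The parameter $\eps$ is always sufficiently small. Constants do not depend on $\eps$ or on time. An event has \emph{overwhelming probability} if its complement has probability at most $C_N\eps^N$ for every $N$. We put
\[
\|h\|_{[t]}=\sup_{t\le s\le t+1}\|h(s)\|_V,\qquad |Y|_{[t]}=\sup_{t\le s\le t+1}|Y(s)| .
\]

Define $q$ near $[0,1]$ by $q(w)^2=-2\int_0^wf$, with $q>0$ on $(0,1)$ and $q<0$ outside $[0,1]$. Then $q\in C^2$, $qq'=-f$, $q'(0)=\mu_0$, $q'(1)=-\mu_1$ and $\phi'=q(\phi)$. Hence $\phi'\asymp e^{\mu_0x}$ for $x\le0$, $\phi'\asymp e^{-\mu_1x}$ for $x\ge0$, and $|\phi''|+|\phi'''|\le C\phi'$.

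Since $\|\phi-\phi_\xi\|\to\infty$ as $|\xi|\to\infty$, the map $\xi\mapsto\|v(t)-\phi_\xi\|$ attains its minimum. Let $\xi(t)$ be the smallest minimiser. It is adapted, and $\lb v(t)-\phi_{\xi(t)},\Psi_{\xi(t)}\rb=0$. Set $\Pi_\xi h=h-\lb h,\Psi_\xi\rb\phi_\xi'$.

\begin{lemma}\label{coord}
If $v=\phi_X+u$ with $\|u\|$ small, then every minimiser $\xi$ satisfies
\[
|\xi-X+\lb u,\Psi_X\rb|+\|v-\phi_\xi-\Pi_Xu\|_V\le C\|u\|^2 .
\]
\end{lemma}

\begin{proof}
From $\|\phi_X-\phi_\xi\|\le2\|u\|$ we get $|\xi-X|\le C\|u\|$. Thus $v-\phi_\xi=u+(\xi-X)\phi_X'+O(\|u\|^2)$ in $V$. Insert this into $\lb v-\phi_\xi,\Psi_\xi\rb=0$.
\end{proof}

\subsection{The frozen-wave operator in weighted spaces}

Let
\[
\lin_\xi=\Delta+f'(\phi_\xi),\qquad A_\xi=\lin_\xi-\lb\,\cdot\,,\Psi_\xi\rb\phi_\xi',\qquad R(w,u)=f(w+u)-f(w)-f'(w)u .
\]
The operator $\lin_\xi$ is self-adjoint, its essential spectrum is $(-\infty,-\min\mu_i^2]$, and $\phi_\xi'>0$ lies in its kernel. So $0$ is its simple, isolated top eigenvalue, and $A_\xi\le-\kappa_A$ for some $\kappa_A>0$. We use the bounded weights
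\[
\omega_{\alpha,\ell}(x)=\exp\big(\alpha\min\{x,\ell-\ell_0\}\big),\qquad \|h\|_{\alpha,\ell}^2=\int h^2\omega_{\alpha,\ell}\,dx .
\]

\begin{lemma}\label{coer}
There are $\ell_0,\kappa,w_0>0$, $\alpha_0\in(0,\lambda]$ and a Lipschitz function $m:[0,1]\to(0,\infty)$ such that, for $\xi\ge\ell-1$ and $h\in V$,
\begin{enumerate}
\item[(a)] $\lb A_\xi h,\omega_{\alpha,\ell}h\rb\le-\kappa\|h\|_{\alpha,\ell}^2$ if $0\le\alpha\le\lambda$;
\item[(b)] $\lb A_\xi h+m(\phi_\xi)h,\omega_{\alpha,\ell}h\rb\le-\kappa\|h\|_{\alpha,\ell}^2$ if $0\le\alpha\le\alpha_0$;
\item[(c)] $R(w,u)\ge m(w)u$ if $0\le w\le w_0$ and $u\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m_*=\max\{\lambda^2/4,\mu^2-\kappa_0/4\}<\mu^2$. We first find $\ell_*,\kappa>0$ with
\begin{equation}\label{IMS}
\lb A_\xi g,g\rb+m_*\int_{-\infty}^{\xi-\ell_*}g^2\,dx\le-3\kappa\|g\|^2 .
\end{equation}
Take $\xi=0$ and $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ on $(-\infty,-\ell_*]$, $\chi_1=0$ on $[-\ell_*/2,\infty)$ and $|\chi_i'|\le C/\ell_*$. As $\ell_*\to\infty$,
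\[
\lb A_0g,g\rb=\lb\lin_0\chi_1g,\chi_1g\rb+\lb A_0\chi_2g,\chi_2g\rb+o(1)\|g\|^2\le-\mu^2\|\chi_1g\|^2-\kappa_A\|\chi_2g\|^2+o(1)\|g\|^2 ,
\]
which gives \eqref{IMS}.

Let $m_1=\mu^2-\kappa_0/2$. Choose $w_0\le\phi(-\ell_*)/2$ so small that $-\mu^2-\kappa_0/2\le f'\le-\kappa_0$ on $[0,w_0]$. For $w\le w_0$ and $u\le0$, this and ({\bf B2}) give $f(w+u)-f(w)\ge\kappa_0|u|$, hence $R(w,u)\ge m_1u$. Let $m$ equal $\kappa+m_1$ on $[0,w_0]$, equal $\kappa$ on $[2w_0,1]$, and be linear in between. Then (c) holds.

Finally put $\omega=\omega_{\alpha,\ell}/\sup\omega_{\alpha,\ell}$ and $g=\omega^{1/2}h$. Integration by parts gives
\[
\lb A_\xi h,\omega h\rb=\lb\lin_\xi g,g\rb+\frac{\alpha^2}4\int_{-\infty}^{\ell-\ell_0}g^2\,dx-\lb g,\omega^{-1/2}\Psi_\xi\rb\lb g,\omega^{1/2}\phi_\xi'\rb .
\]
Since $\lambda<2\mu$ and $\xi\ge\ell-1$, we have $\|(\omega^{\pm1/2}-1)\phi_\xi'\|\le Ce^{-\mu\ell_0}$. For large $\ell_0\ge\ell_*+1$, the last product therefore differs from $\lb g,\Psi_\xi\rb\lb g,\phi'_\xi\rb$ by at most $\kappa\|g\|^2$. Now \eqref{IMS} yields (a). It also yields (b) with $\alpha_0=\sqrt{\kappa_0}$, because $m_1+\alpha_0^2/4\le m_*$.
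\end{proof}

The tails of $\phi'$ give, for $\xi\ge\ell-1$ and $0\le\alpha\le\lambda$,
\begin{equation}\label{tails}
|\lb h,\Psi_\xi\rb|+|\lb h,\Psi_\xi'\rb|\le Ce^{-\alpha\ell/2}\|h\|_{\alpha,\ell},\quad
\|\phi_\xi'\|_{\alpha,\ell}\le Ce^{\alpha\ell/2},\quad \Psi_\xi\le Ce^{-\mu\ell}\omega_{\mu,\ell}.
\end{equation}
Integrating $(\omega_{\alpha,\ell}^{1/2}h^2)'$ gives
\begin{equation}\label{interp}
\|\omega_{\alpha,\ell}^{1/4}h\|_\infty^2\le C\|h\|_{\alpha,\ell}\|h\|_V .
\end{equation}

We replace $R$ by the locally Lipschitz function
\[
\uR(w,u)=u\min\{R(w,u)/u,\ m(w)\},\qquad \uR(w,0)=0 .
\]
By Taylor's formula, ({\bf B1}) and Lemma \ref{coer}(c), there is $\delta>0$ such that
\begin{gather}
|\uR|\le|R|\le Cu^2(1+|u|),\qquad \uR=R\ \text{ if }|u|\le\delta,\qquad |\uR-\tfrac12f''(w)u^2|\le C|u|^3,\label{R1}\\
\uR(w,u)\le R(w,u)\qquad\text{if }u\ge-\delta\text{ or }w\le w_0 .\label{R2}
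\end{gather}

\subsection{Pathwise estimates}

Let $\mathcal H$ be the Hilbert space with $\|h\|_{\mathcal H}^2=\|h\|_V^2+\int h^2\rho$. For $M=1+\lambda_0^2+\lambda_1^2$, the semigroup $e^{t(\Delta-M)}$ has norm at most $e^{-t}$ on $\mathcal H$. Put
\[
z(t)=\int_0^te^{(t-s)(\Delta-M)}dW(s),\qquad
\zeta_n=1+\sup_{n\le t\le n+1}\Big\|\int_n^te^{(t-s)(\Delta-M)}dW(s)\Big\|_{\mathcal H}.
\]
The $\zeta_n$ are i.i.d.\ with all moments, and $z\in L^2_{loc}([0,\infty);H^2)$ almost surely \cite{DZ}.

The symbol $\cZ$ denotes a process of the form
\[
\cZ(t)=C\sum_{0\le n\le t}e^{-\theta(t-n)}\zeta_n^j\ \ge1 .
\]
Like generic constants, the deterministic parameters $C,\theta,j>0$ may change from line to line. They depend only on $f$, $Q$ and $\eta$. With this convention $\|z(t)\|_{\mathcal H}\le\cZ(t)$. Products of such processes, and $\sup_{s\le t}e^{-c(t-s)}\cZ(s)$ for fixed $c>0$, are again bounded by $\cZ(t)$. For an interval $J$ of length at most $T$, $T\ge1$, and all $p,N\ge1$,
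\begin{equation}\label{Z}
\E\sup_J\cZ^p\le C_pT,\qquad \P\Big[\int_J\cZ\,ds>CT\Big]\le C_NT^{-N},
\end{equation}
where $C$ does not depend on $N$. For the second bound, write $\int_J\cZ=\sum c_n\zeta_n^j$ with $0\le c_n\le C$ and $\sum c_n\le CT$. The centred sum has $L^p$-norm at most $C_p\sqrt T$ by the Marcinkiewicz--Zygmund inequality.

Let $X$ be any continuous path and suppose $\partial_te=A_Xe+F$ for $t\ge s$. The energy estimate, followed by Duhamel's formula for the heat semigroup over the last unit of time, gives
\begin{equation}\label{linear}
\|e(t)\|_V\le Ce^{-\kappa(t-s)}\|e(s)\|_V+C\sup_{s\le t'\le t}e^{-\kappa(t-t')/2}\|F(t')\| .
\end{equation}
We need a similar bound for
\begin{equation}\label{u}
du=\big[A_Xu+\uR(\phi_X,u)\big]\,dt+\eps\,dW .
\end{equation}

\begin{lemma}\label{path}
Let $X$ be continuous and let $u$ solve \eqref{u} for $t\ge s$, with $\|u(s)\|_V\le1$. Then
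\[
\|u(t)\|_V\le\big(\eps+e^{-\kappa(t-s)}\|u(s)\|_V\big)\cZ(t).
\]
Assume in addition ({\bf Q2}), $s=0$, $u(0)=\eps\eta$, and $X(t)\ge\ell(t)-1$ for a nonincreasing step function $\ell$. Then $\|u(t)\|_{\alpha,\ell(t)}\le\eps\cZ(t)$ for $0\le\alpha\le\lambda$. The process $\cZ$ does not depend on $X$ or $\ell$.
\end{lemma}

\begin{proof}
Put $y=u-\eps z$ and $b(t)=\eps+e^{-\kappa(t-s)}\|u(s)\|_V\le2$. Then
\[
\partial_ty=A_Xy+\uR(\phi_X,u)+\eps(A_X-\Delta+M)z .
\]
Where $yu>0$ we have $\sgn(y)\uR\le m(\phi_X)|u|$. Where $yu\le0$ and $y\neq0$ we have $|u|\le\eps|z|$. Hence, pointwise,
\begin{equation}\label{sgn}
\sgn(y)\,\uR(\phi_X,u)\le m(\phi_X)|y|+\eps|z|\cZ .
\end{equation}
Lemma \ref{coer}(b) with $\alpha=0$ gives $\frac12\frac d{dt}\|y\|^2\le-\kappa\|y\|^2+\eps\cZ\|y\|$, so $\|y\|\le b\cZ$.

By \eqref{sgn} and Kato's inequality, $(\partial_t-\Delta)|y|\le F$ with $\|F\|\le b\cZ$. Duhamel's formula on $[\max\{s,t-1\},t]$ and $\|e^{t\Delta}\|_{H\to L^\infty}\le Ct^{-1/4}$ give $\|y\|_\infty\le b\cZ$. Now \eqref{R1} shows $\|(\partial_t-\Delta)y\|\le b\cZ$. A second use of Duhamel's formula, with $\|e^{t\Delta}\|_{H\to V}\le Ct^{-1/2}$ for $t\le1$, proves the first claim.

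For the second claim, \eqref{tails} and $\omega_{\alpha,\ell}\le1+\rho$ give $\|(A_X-\Delta+M)z\|_{\alpha,\ell}\le\cZ$. The weight decreases at the jumps of $\ell$. So the energy estimate above, with the weight inserted, proves the claim for $\alpha\le\alpha_0$. Suppose the claim holds for $\alpha$. By \eqref{R1} and \eqref{interp},
\[
\|\uR\|_{3\alpha/2,\ell}\le C(1+\|u\|_\infty)\,\|\omega_{\alpha,\ell}^{1/4}u\|_\infty\|u\|_{\alpha,\ell}\le\eps\cZ .
\]
For $\alpha'\le\min\{3\alpha/2,\lambda\}$ we have $\omega_{\alpha',\ell}\le1+\omega_{3\alpha/2,\ell}$. Treating $\uR$ as a forcing term and using Lemma \ref{coer}(a) gives the claim for $\alpha'$. Finitely many steps reach $\lambda$.
\end{proof}

Below, \eqref{u} is coupled to ordinary differential equations for $X$ with locally Lipschitz right-hand sides bounded by $C\|u\|$. A pathwise fixed point argument for $(X,u-\eps z)$ in $\R\times V$ gives a unique adapted local solution. It is global by Lemma \ref{path}. Maximal regularity gives $u-\eps z\in L^2_{loc}(H^2)\cap H^1_{loc}(H)$ in time, and the same holds for $v-\phi-\eps z$. This justifies the energy identities and It\^o formulas that we use.

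\section{Multiscale Analysis}

\subsection{Dynamical equation for the phase}

Couple \eqref{u} to
\begin{equation}\label{X}
\dot X=-\lb u,\Psi_X\rb .
\end{equation}
This is the phase adaptation of \cite{KS} with relaxation rate one. As long as $\|u\|_\infty\le\delta$, the function $\phi_X+u$ solves the equation in \eqref{RDE}. Put
\[
Y=X-\lb u,\Psi_X\rb,\qquad \cB_\xi(h)=\tfrac12\lb f''(\phi_\xi)h^2,\Psi_\xi\rb+\lb h,\Psi_\xi\rb\lb h,\Psi_\xi'\rb .
\]
Since $\lb A_Xu,\Psi_X\rb=-\lb u,\Psi_X\rb$, the product rule and \eqref{R1} give
\begin{equation}\label{Y}
dY=\Big[-\cB_X(u)+O\big(\lb|u|^3,\Psi_X\rb\big)\Big]dt-\eps\lb\Psi_X,dW\rb .
\end{equation}
The coefficients of \eqref{Xi} are defined by
\[
\cK_\xi(h)=\int_0^\infty\cB_\xi(e^{tA_\xi}h)\,dt,\qquad \beta(\xi)=-\sum_k\cK_\xi(g_k),\qquad \sigma^2(\xi)=\sum_k\lb g_k,\Psi_\xi\rb^2 .
\]
The bounded operator $A_\xi-\Delta$ and the form $\cB_\xi$ are $C^1$ in $\xi$ with uniform bounds, and $\|e^{tA_\xi}\|\le e^{-\kappa t}$. By Duhamel's formula, $\cK_\xi$ is a quadratic form on $H$ that is $C^1$ in $\xi$ with uniform bounds. In particular $\beta$ is bounded and Lipschitz.

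Let $\Phi_{s,t}x$ solve the equation in \eqref{Xi} from the point $x$ at time $s$. The law of $\tau\mapsto\Phi_{s,s+\tau/\eps^2}$ does not depend on $s$ or $\eps$. The usual Gronwall estimate gives
\begin{equation}\label{lip}
\E\sup_{s\le t\le s+\tau\eps^{-2}}|\Phi_{s,t}x-\Phi_{s,t}y|^p\le C_{p,\tau}|x-y|^p .
\end{equation}

The \emph{system restarted at time $s$} is \eqref{u}, \eqref{X} with $X(s)=\xi(s)$ and with the following initial value. We take $u(s)=v(s)-\phi_{\xi(s)}$ if this has $V$-norm at most $\eps^{1/2}$, and $u(s)=0$ otherwise. In both cases $Y(s)=\xi(s)$.

\begin{lemma}\label{slow}
Fix $\tau\ge1$. Suppose that $\|v(s)-\phi_{\xi(s)}\|_V\le\eps^{1/2}$ with overwhelming probability. Then there is an event $\Omega_s$ of overwhelming probability on which the restarted system satisfies $v=\phi_X+u$ and $\|u\|_V\le2\eps^{1/4}$ on $[s,s+\tau\eps^{-2}]$. If also $\E\|u(s)\|_V^p\le C_p\eps^p$ for all $p$, then for $1\le T\le\tau\eps^{-2}$
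\[
\E\Big[1_{\Omega_s}\sup_{s\le t\le s+T}|\xi(t)-\Phi_{s,t}\xi(s)|^p\Big]\le C_{p,\tau}\big(\eps^2\sqrt T\big)^p .
\]
Both hypotheses hold for $s=0$.
\end{lemma}

\begin{proof}
Let $\Omega_s$ be the event that the bound at time $s$ holds and that $\cZ\le\eps^{-1/4}$ on $[s,s+\tau\eps^{-2}]$. The first claim follows from \eqref{Z}, Lemma \ref{path} and uniqueness. The last claim follows from Lemma \ref{coord}.

Under the moment hypothesis, Lemma \ref{path} gives $\E\|u\|_{[t]}^p\le C_p\eps^p$ for all $t\ge s$. The symmetric bilinear form of $\cK_\xi$ satisfies $2\cK_\xi(h,A_\xi h)=-\cB_\xi(h)$. It\^o's formula therefore gives
\[
d\cK_X(u)=\big[-\cB_X(u)-\eps^2\beta(X)+2\cK_X(u,\uR)+\dot X\,(\partial_\xi\cK)_X(u)\big]dt+2\eps\cK_X(u,dW).
\]
Subtract this from \eqref{Y}. The process $\tilde Y=Y-\cK_X(u)$ satisfies $|\tilde Y-X|\le C(\|u\|+\|u\|^2)$, so
\[
d\tilde Y=\big[\eps^2\beta(\tilde Y)+E_1\big]dt-\lb\eps\Psi_{\tilde Y}+E_2,dW\rb ,
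\]
where $|E_1|=O(\eps^3)$ and $\|E_2\|=O(\eps^2)$ in every $L^p(\Omega)$, uniformly in time. For $p\ge2$, the Burkholder--Davis--Gundy and Gronwall inequalities bound the $L^p$-norm of $\sup|\tilde Y-\Phi_{s,\cdot}\xi(s)|$ by
\[
C_{p,\tau}\big(\eps^2+\eps^3T+\eps^2\sqrt T\big)\le C_{p,\tau}\,\eps^2\sqrt T .
\]
On $\Omega_s$, Lemma \ref{coord} gives $|\xi-\tilde Y|\le C\|u\|^2$. The supremum of $\|u\|^2$ over $[s,s+T]$ has $L^p$-norm at most $C_p\eps^2T^{1/p}$. This proves the estimate.
\end{proof}

\subsection{The reduced diffusion}

Fix a bounded open interval $I$ on which some $g_k$ does not vanish identically.

\begin{lemma}\label{sign}
Let $f''(0)\ne0$ and $\varsigma=\sgn f''(0)$. For all large $\ell$ and $\xi\in[\ell,\ell+3]$,
\begin{equation}\label{Bsign}
\varsigma\,\cB_\xi(h)\ge ce^{-\mu\ell}\int_Ih^2\,dx-Ce^{-\lambda\ell}\|h\|_{\lambda,\ell}^2 ,\qquad c>0.
\end{equation}
Under ({\bf Q2}), as $\xi\to+\infty$,
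\[
-\varsigma\beta(\xi)\asymp e^{-\mu_0\xi},\qquad \sigma^2(\xi)\le Ce^{-\lambda_0\xi}.
\]
Likewise, if $f''(1)\neq0$, then $-\sgn(f''(1))\beta(\xi)\asymp e^{-\mu_1|\xi|}$ and $\sigma^2(\xi)\le Ce^{-\lambda_1|\xi|}$ as $\xi\to-\infty$.
\end{lemma}

\begin{proof}
Choose $\ell_1$ such that $\varsigma f''(\phi_\xi)\ge|f''(0)|/2$ on $(-\infty,\xi-\ell_1]$. For large $\ell$ this half-line contains $I$, where $\Psi_\xi\ge ce^{-\mu\ell}$. On its complement $\omega_{\lambda,\ell}\ge ce^{\lambda\ell}$. Together with \eqref{tails} this proves \eqref{Bsign}. Also $|\cB_\xi(h)|\le Ce^{-\mu\ell}\|h\|_{\mu,\ell}^2$ by \eqref{tails}.

Take $\ell=\xi$. Lemma \ref{coer}(a) and ({\bf Q2}) give
\[
\sum_k\int_0^\infty\|e^{tA_\xi}g_k\|_{\alpha,\ell}^2\,dt\le C\qquad(0\le\alpha\le\lambda).
\]
Moreover $\|e^{tA_\xi}g_k-e^{t\Delta}g_k\|\le Ct\|g_k\|$. Small times therefore give $\sum_k\int_0^\infty\int_I(e^{tA_\xi}g_k)^2\ge c$, uniformly in $\xi$. The bounds on $\beta$ follow, and the bound on $\sigma$ is \eqref{tails}. Reflection gives the last statement.
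\end{proof}

If $\sigma^2(\xi)>0$ for all $\xi$, we write $\sigma>0$. This holds, for instance, if $Q$ is injective, or if some nonzero $g_k$ is nonnegative. In that case put
\[
S(x)=\exp\int_0^x\frac{2\beta}{\sigma^2}\,dy .
\]

\begin{lemma}\label{contr}
Assume ({\bf A2}), ({\bf Q2}) and $\sigma>0$. Then $\Phi$ has an invariant probability measure $\pi$ with density proportional to $S/\sigma^2$, and $\pi$ has all exponential moments. Moreover
\[
\E|\Phi_{s,t}x-\Phi_{s,t}y|\le C\big(1+\eps^2(t-s)\big)^{-2}\,|x-y|\,e^{C(|x|+|y|)} .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{sign}, $S'/S\to-\infty$ at $+\infty$, and $S/\sigma^2=S'/(2\beta)\le Ce^{\mu y}(-S')$ for large $y$. Integration by parts gives, for each $j\ge0$,
\begin{equation}\label{Sint}
\int_x^\infty e^{jy}\frac S{\sigma^2}\,dy\le C_je^{(j+\mu)x}S(x),\qquad x\ge0 .
\end{equation}
The reflected bound holds for $x\le0$. So the speed measure of this nonexplosive diffusion is finite. Its normalisation $\pi$ is invariant and has all exponential moments.

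Set $G_0(x)=x$, and define $G_{j+1}$ by $G_{j+1}(0)=0$ and
\[
G_{j+1}'(x)=\frac2{S(x)}\int_x^\infty\big(G_j-\pi(G_j)\big)\frac S{\sigma^2}\,dy=-\frac2{S(x)}\int_{-\infty}^x\big(G_j-\pi(G_j)\big)\frac S{\sigma^2}\,dy .
\]
By induction and \eqref{Sint}, $0\le G_j'\le C_je^{C_j|x|}$. Also $\frac12\sigma^2G_{j+1}''+\beta G_{j+1}'=\pi(G_j)-G_j$.

Use the time $\tau=\eps^2(t-s)$, and let $x_\tau$, $y_\tau$ be the solutions from $x<y$. Their difference solves a linear equation with bounded coefficients, so it stays positive. Put $H_j(\tau)=\E[G_j(y_\tau)-G_j(x_\tau)]\ge0$. The process
\[
G_{j+1}(y_\tau)-G_{j+1}(x_\tau)+\int_0^\tau\big(G_j(y_{\tau'})-G_j(x_{\tau'})\big)d\tau'
\]
is a nonnegative local martingale. Hence $\int_\tau^\infty H_j\le H_{j+1}(\tau)$. Three applications give $\int_0^\infty\tau^2H_0\,d\tau\le2(G_3(y)-G_3(x))$. Since $\beta$ is Lipschitz, $H_0(\tau)\le CH_0(\tau')$ whenever $0\le\tau-\tau'\le1$. The estimate follows.
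\end{proof}

\subsection{Pinning of the front}

The next result does not require $v$ to stay close to a front at intermediate times.

\begin{proposition}\label{pin}
Assume ({\bf A2}) and ({\bf Q2}). There are $L_0,\eps_0>0$ such that for $\eps\le\eps_0$, $L\ge L_0$ and $t\ge0$ the following holds with probability at least $1-C_Ne^{-NL}$, for every $N$. For all $s\in[(t-\eps^{-2})_+,t]$,
\begin{equation}\label{barrier}
|\xi(s)|\le L,\qquad \phi_L+\underline u(s)\le v(s)\le\phi_{-L}+\overline u(s),\qquad \|\underline u(s)\|_V+\|\overline u(s)\|_V\le\eps\cZ(s).
\end{equation}
Consequently, for every $p\ge1$,
\begin{equation}\label{apriori}
\sup_{t\ge0}\E\Big[e^{p|\xi|_{[t]}}+\|v-\phi\|_{[t]}^p\Big]\le C_p .
\end{equation}
\end{proposition}

\begin{proof}
We construct the lower barrier. The upper one follows by reflection.

\smallskip\noindent\emph{Step 1: construction.}
Let $K\ge1$ be a constant, to be fixed in Step 3, and put $T_\ell=K\eps^{-2}e^{\mu\ell}$. Going backwards from $t$, divide $[0,t]$ into consecutive windows $J_L,J_{L+1},\dots$ of lengths $T_L,T_{L+1},\dots$. The earliest window is cut off at time $0$. Let $\ell(s)$ be the index of the window containing $s$. It is nonincreasing in $s$.

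Let $\chi(x)=\min\{1,(1+x)_+\}$. Solve \eqref{u} with $u(0)=\eps\eta$, coupled to
\[
\dot X=\lb u,\Psi_X\rb_--\chi(X-\ell)\,\lb u,\Psi_X\rb_+,\qquad X(0)=\ell(0),
\]
where $x_\pm=\max\{\pm x,0\}$. Then $X\ge\ell-1$ always, so both parts of Lemma \ref{path} apply. Also $\dot X\ge-\lb u,\Psi_X\rb$, with equality when $X\ge\ell$. The function $\underline v=\phi_X+u$ satisfies $\underline v(0)\le v(0)$ and
\begin{equation}\label{sub}
d\underline v=\Big[\underline v_{xx}+f(\underline v)-(R-\uR)(\phi_X,u)-\big(\dot X+\lb u,\Psi_X\rb\big)\phi_X'\Big]ds+\eps\,dW .
\end{equation}

\smallskip\noindent\emph{Step 2: the good event.}
Choose $\vartheta\in C_c^\infty((0,1)\times I)$ such that the variables $\Gamma_n=\int\lb\vartheta(s-n),dW(s)\rb$, $n\ge0$, are i.i.d.\ standard normal. Fix one process $\cZ$ that dominates those occurring in Steps 2 and 3. On each window $J=J_\ell$ we require:
\begin{enumerate}
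\item[(a)] $\sup_J\cZ\le\eps^{-1/2}e^{\lambda\ell/4}$;
\item[(b)] $\int_J\cZ\,ds\le CT_\ell$;
\item[(c)] $\big|\eps\int_{s_1}^{s_2}\lb\Psi_X,dW\rb\big|\le\frac1{10}$ for all $s_1,s_2\in J$;
\item[(d)] $\sum_{[n,n+1]\subset J}\Gamma_n^2\ge T_\ell/2$, if $J$ has full length $T_\ell$.
\end{enumerate}
Each condition fails with probability at most $C_Ne^{-N\ell}$, uniformly in small $\eps$. For (a) and (b) this is \eqref{Z}. For (d) it is the usual concentration of $\chi^2$ variables. In (c) the quadratic variation over $J$ is at most $CKe^{-(\lambda-\mu)\ell}$ by \eqref{tails}, and we apply the exponential martingale inequality. Summing over $\ell=L,L+1,\dots$, all conditions hold with probability at least $1-C_Ne^{-NL}$. We work on this event.

Where $\phi_X>w_0$ we have $x\ge\ell-C$. There \eqref{interp} and (a) give $|u|\le\eps e^{-\lambda\ell/4}\cZ\le\eps^{1/2}\le\delta$. By \eqref{R2} and \eqref{sub},
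\[
\partial_s(\underline v-v)\le(\underline v-v)_{xx}+f(\underline v)-f(v).
\]
Testing with $(\underline v-v)_+$ and using $\sup f'<\infty$, we get $\underline v\le v$ on $[0,t]$. From \eqref{tails} and (a) we also get
\begin{equation}\label{proj}
|\lb u(s),\Psi_\xi\rb|\le\eps^{1/2}\qquad\text{for all }\xi\ge\ell(s)-1 .
\end{equation}

\smallskip\noindent\emph{Step 3: the barrier gains one unit per window.}
Suppose $\ell\le X\le\ell+3$ on $[s_1,s_2]\subset J_\ell$. Then \eqref{Y} holds there, and
\[
\lb|u|^3,\Psi_X\rb\le Ce^{-\mu\ell}\|u\|_\infty\|u\|_{\mu,\ell}^2\le\eps^3e^{-\mu\ell}\cZ .
\]
By \eqref{Bsign} with $\varsigma=1$, \eqref{proj}, (b) and (c),
\begin{equation}\label{gain}
X(s_2)-X(s_1)\le2\eps^{1/2}+\tfrac1{10}+CK\big(e^{-(\lambda-\mu)\ell}+\eps\big)-ce^{-\mu\ell}\int_{s_1}^{s_2}\!\int_Iu^2\,dx\,ds .
\end{equation}
To estimate the last term, test \eqref{u} with $\vartheta(\cdot-n)$, where $[n,n+1]\subset J_\ell$. Move all derivatives onto $\vartheta$, and use \eqref{tails} and $\|\uR\|\le\eps^2\cZ$. This gives
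\[
\eps^2\Gamma_n^2\le C\int_n^{n+1}\Big[\int_Iu^2\,dx+\eps^2\big(e^{-\lambda\ell}+\eps^2\big)\cZ\Big]ds .
\]
For a window of full length, (b) and (d) then give $\int_{J_\ell}\int_Iu^2\ge c\eps^2T_\ell$, provided $L$ is large and $\eps$ is small. So if $[s_1,s_2]$ is the whole of such a window, the last term in \eqref{gain}, with its sign, is at most $-c_1K$. The constant $c_1>0$ does not depend on $K$.

Fix $K$ with $c_1K\ge4$. Then choose $L_0$ and $\eps_0$ so that the first three terms on the right of \eqref{gain} add up to at most $\frac12$. We obtain two facts about each window:
\begin{itemize}
\item $X$ cannot increase by more than $\frac12$ while it stays in $[\ell,\ell+3]$;
\item $X$ cannot stay in $[\ell,\ell+3]$ during a window of full length.
\end{itemize}
In the earliest window $X$ starts at $\ell$, so it ends at or below $\ell+\frac12$. Suppose that $X\le\ell+2$ at the start of a later window $J_\ell$. By the first fact, $X\le\ell+\frac52$ throughout $J_\ell$. By the second, $X\le\ell$ at some time in $J_\ell$. By the first again, $X\le\ell+\frac12$ at the end. Since $\ell+\frac12\le(\ell-1)+2$, induction gives $X\le L+3$ on $J_L\supset[(t-\eps^{-2})_+,t]$.

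\smallskip\noindent\emph{Step 4: conclusion.}
On $J_L$ we have $v\ge\phi_{L+3}+u$. For $\xi\ge L+4$, \eqref{proj} gives
\[
\lb v-\phi_\xi,\Psi_\xi\rb\ge\lb\phi_{-1}-\phi,\Psi\rb-\eps^{1/2}>0 .
\]
So every minimiser is less than $L+4$. Reflecting and renaming $L$ proves \eqref{barrier}.

On the event \eqref{barrier} we have $\|v-\phi\|\le L\cZ$ and $\|v\|_\infty\le\cZ$. Hence the right-hand side of
\[
(\partial_t-\Delta)(v-\phi-\eps z)=f(v)-f(\phi)+\eps Mz
\]
has $H$-norm at most $L\cZ$. Duhamel's formula gives $\|v(s)-\phi\|_V\le L\cZ(s)$ for $s\in[(t-1)_+,t]$. The smallest integer $L\ge L_0$ for which \eqref{barrier} holds has all exponential moments, and $\cZ$ does not depend on $L$. This proves \eqref{apriori}.
\end{proof}

\subsection{Relaxation to a single front}

\begin{proposition}\label{return}
Assume ({\bf A2}) and ({\bf Q2}). Uniformly in $t\ge0$, we have $\|v(t)-\phi_{\xi(t)}\|_V\le\eps^{1/2}$ with overwhelming probability.
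\end{proposition}

\begin{proof}
We begin with a deterministic estimate. Fix $\delta_1>0$ so small that $q$ is defined on $[-2\delta_1,1+2\delta_1]$, that $q'\ge\mu_0/2$ on $[-2\delta_1,2\delta_1]$, and that $q'\le-\mu_1/2$ on $[1-2\delta_1,1+2\delta_1]$. Let $L\ge1$ and $w\in\phi+H^2$ with $\phi_L-\delta_1\le w\le\phi_{-L}+\delta_1$. Put $D=w'-q(w)$ and choose $x_0$ with $w(x_0)=\frac12$. We claim that
\begin{equation}\label{loj}
\|D\|\le e^{C_*L}\|w''+f(w)\|,\qquad \|w-\phi_{x_0}\|_V\le e^{C_*L}\|D\| .
\end{equation}
Indeed, $|x_0|\le L+C$, and $h=w-\phi_{x_0}$ satisfies $h(x_0)=0$. Furthermore
\[
D'+a_1D=w''+f(w),\qquad h'-a_2h=D,
\]
where $a_1=q'(w)$ and $a_2=\int_0^1q'(\phi_{x_0}+\theta h)\,d\theta$. Both $a_i$ are bounded. They are at least $\mu_0/2$ for $x\le-L-C$, and at most $-\mu_1/2$ for $x\ge L+C$. Solve the first equation from $-\infty$ for $x<0$ and from $+\infty$ for $x>0$. Solve the second from $x_0$. All the resulting kernels are bounded by $Ce^{CL}e^{-c|x-y|}$, so Young's inequality gives \eqref{loj}.

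Since $\int w'q(w)\,dx=\int_0^1q$, the excess energy of $w$ is
\[
\mathcal E(w)=\frac12\|D\|^2=\int\Big(\frac12(w')^2+\frac12q(w)^2\Big)dx-\int_0^1q .
\]
Its $H$-gradient is $-(w''+f(w))$.

Now let $e^{C_*L}=\eps^{-1/16}$ and $t_0=(t-\eps^{-1})_+$. By Proposition \ref{pin} and \eqref{Z}, the following hold with overwhelming probability: \eqref{barrier} and $\cZ\le\eps^{-1/8}$ on $[t_0,t]$, and $\|v(t_0)-\phi\|_V\le\eps^{-1}$. On this event $w=v-\eps z$ satisfies the hypothesis of \eqref{loj} at almost all times in $[t_0,t]$, and
\[
\partial_tw=w''+f(w)+F,\qquad F=f(v)-f(w)+\eps Mz,\qquad \|F\|\le C\eps^{7/8}.
\]
Therefore
\[
\frac d{dt}\mathcal E(w)\le-\frac12\|w''+f(w)\|^2+\frac12\|F\|^2\le-\eps^{1/8}\mathcal E(w)+C\eps^{7/4}.
\]
If $t_0=0$, the initial energy is $O(\eps^2)$. Otherwise it is $O(\eps^{-2})$ and is damped by the factor $\exp(-\eps^{-7/8})$. In both cases $\mathcal E(w(t))\le C\eps^{13/8}$. The second inequality in \eqref{loj}, which only needs $w\in\phi+V$, gives $\|v(t)-\phi_{x_0}\|_V\le C\eps^{3/4}$. Lemma \ref{coord} completes the proof.
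\end{proof}

\subsection{Multiscale decomposition for all times}

Let $\Xi$ solve \eqref{Xi}. Define the first-order fluctuations by
\[
dU=A_{\Xi}U\,dt+dW,\qquad U(0)=\Pi_0\eta,\qquad u_0=\Pi_\Xi U .
\]
The pair $(\Xi,U)$ is determined by $W$ and $\eta$, without reference to $v$. Applying \eqref{linear} to $U-z$ gives $\|U\|_V\le\cZ$.

\begin{theorem}\label{main}
Assume ({\bf A1}), ({\bf A2}), ({\bf B1}), ({\bf B2}), ({\bf Q1}) and ({\bf Q2}). There is $\eps_0>0$ such that the following holds for all $\eps\le\eps_0$ and all $t\ge0$, with constants independent of $\eps$ and $t$.
\begin{enumerate}
\item[(i)] For every $p\ge1$,
\[
\E\,e^{p|\xi|_{[t]}}\le C_p,\qquad \E\|v-\phi_\xi\|_{[t]}^p\le C_p\eps^p .
\]
\item[(ii)] If $\sigma>0$, then $v=\phi_\xi+\eps u_0+\eps r$ with
\[
\E\|r\|_{[t]}\le C\eps,\qquad \E|\xi-\Xi|_{[t]}\le C\min\{\eps^2\sqrt{1+t},\,\eps\}.
\]
\item[(iii)] If $\sigma>0$, the Wasserstein-$1$ distance between the law of $\xi(t)$ and $\pi$ is at most $C\eps+C(1+\eps^2t)^{-2}$.
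\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{return}, the first part of Lemma \ref{slow} applies at every time $s$. We use it with $\tau=2$.

\smallskip\noindent\emph{Step 1: proof of} (i).
The first bound is part of \eqref{apriori}. Restart at $s=(t-\eps^{-1})_+$. Either $t-s=\eps^{-1}$, or $s=0$ and $\|u(0)\|_V\le C\eps$. In both cases Lemma \ref{path} gives $\|u\|_{[t]}\le\eps\cZ(t+1)$. On $\Omega_s$, Lemma \ref{coord} gives the same bound for $v-\phi_\xi$. On the complement of $\Omega_s$, use \eqref{apriori} and the Cauchy--Schwarz inequality.

\smallskip\noindent\emph{Step 2: the phase.}
By (i), the second part of Lemma \ref{slow} now applies at every $s$. The complement of $\Omega_s$ is again negligible, by \eqref{apriori} and the boundedness of the coefficients in \eqref{Xi}. Hence
\begin{equation}\label{onestep}
\E\sup_{s\le t'\le s+T}|\xi(t')-\Phi_{s,t'}\xi(s)|^2\le C\eps^4T,\qquad s\ge0,\quad 1\le T\le2\eps^{-2}.
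\end{equation}
By Lemma \ref{coord}, $|\xi(0)-\Xi(0)|\le C\eps^2$. With \eqref{lip}, this proves the phase estimate for $t\le\eps^{-2}$.

For larger $t$, let $n=\lceil\eps^2t\rceil$ and $t_j=(t-j\eps^{-2})_+$ for $0\le j\le n$. Put
\[
x_j=\xi(t_j),\qquad y_j=\Phi_{t_{j+1},t_j}\,x_{j+1}\quad(j<n),\qquad y_n=\Xi(0).
\]
Then
\[
\xi(t)-\Xi(t)=\sum_{j=0}^n\big(\Phi_{t_j,t}x_j-\Phi_{t_j,t}y_j\big).
\]
The variables $x_j$, $y_j$ are independent of $\Phi_{t_j,t}$. They have uniformly bounded exponential moments, by (i) and the boundedness of the coefficients. By \eqref{onestep}, $\E|x_j-y_j|^2\le C\eps^2$. Lemma \ref{contr} and the Cauchy--Schwarz inequality give
\[
\E|\xi(t)-\Xi(t)|\le C\sum_{j=0}^n(1+j)^{-2}\,\E\big[|x_j-y_j|e^{C(|x_j|+|y_j|)}\big]\le C\eps .
\]
By \eqref{onestep} and \eqref{lip}, the bound extends to the supremum over $[t,t+1]$. For (iii), compare $\Xi$ with a solution started from $\pi$, using Lemma \ref{contr}.

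\smallskip\noindent\emph{Step 3: a product estimate.}
We show that, for all $t\ge0$,
\begin{equation}\label{prod}
\E\big[\min\{1,|\xi-\Xi|_{[t]}\}\,\cZ(t+1)\big]\le C\eps .
\end{equation}
Let $s=(t-\eps^{-1})_+$, and let $\mathcal F_s$ be generated by the noise up to time $s$. Split $\cZ(t+1)=\cZ'+\cZ''$, where $\cZ'$ collects the terms with $n\ge s$. Then $\cZ'$ is independent of $\mathcal F_s$, and $\E\cZ''\le C\eps$. Next, $|\xi-\Xi|_{[t]}\le D_1+D_2$, where
\[
D_1=|\xi-\Phi_{s,\cdot}\xi(s)|_{[t]},\qquad D_2=|\Phi_{s,\cdot}\xi(s)-\Phi_{s,\cdot}\Xi(s)|_{[t]} .
\]
By \eqref{onestep}, $\E[D_1\cZ']\le C\eps$. By \eqref{lip} and the conditional Cauchy--Schwarz inequality,
\[
\E[D_2\cZ'\mid\mathcal F_s]\le C|\xi(s)-\Xi(s)| .
\]
Step 2 now gives \eqref{prod}.

\smallskip\noindent\emph{Step 4: the remainder.}
Restart again at $s=(t-\eps^{-1})_+$. The difference $e=u-\eps U$ satisfies
\[
\partial_te=A_Xe+F,\qquad F=\uR(\phi_X,u)+\eps(A_X-A_\Xi)U .
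\]
The operator norms of $A_X-A_\Xi$ on $H$ and of $\Pi_X-\Pi_\Xi$ on $V$ are at most $C\min\{1,|X-\Xi|\}$. On $\Omega_s$ we have $|X-\xi|\le C\|u\|$. All moments of $u$ on unit intervals are of order $\eps$, by (i) and Lemma \ref{path}. Together with \eqref{R1} and \eqref{prod}, this shows $\E\sup\|F\|\le C\eps^2$ on every unit interval in $[s,t+1]$.

If $s=0$, then $\|e(s)\|_V\le C\eps^2$ by Lemma \ref{coord}. If $s>0$, the contribution of $e(s)$ is damped by $e^{-\kappa/\eps}$. Bounding the supremum in \eqref{linear} by a sum over unit intervals, we obtain $\E\|e\|_{[t]}\le C\eps^2$.

On $\Omega_s$, Lemma \ref{coord} gives, in $V$,
\[
\eps r=\Pi_Xe+\eps(\Pi_X-\Pi_\Xi)U+O(\|u\|^2).
\]
Each term has expected $\|\cdot\|_{[t]}$-norm $O(\eps^2)$ on $\Omega_s$; for the middle one use \eqref{prod}. The complement of $\Omega_s$ is negligible by (i) and $\|U\|_V\le\cZ$. This proves (ii).
\end{proof}

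\begin{remark}\label{rem}
(a) On a fixed interval $[0,T]$, we have $\Xi=-\eps C_0+O(\eps^2)$ in every $L^p(\Omega)$. By \eqref{linear}, $u_0$ differs by $O(\eps)$ from the Gaussian process
\[
e^{t\lin_0}\Pi_0\eta+\int_0^te^{(t-s)\lin_0}\Pi_0\,dW(s)
\]
of \cite{KS}. So Theorem \ref{main} gives \eqref{KS} with $\E\sup_{t\le T}\|r(t)\|_V\le C_T\eps$. The Gaussian phase itself cannot be kept for all times. Its variance is $\eps^2\sigma^2(0)t$, whereas that of $\xi(t)$ stays bounded.

(b) The supremum over all $t$ cannot be taken inside the expectation. Test \eqref{RDE} with $\vartheta(\cdot-n)$ from the proof of Proposition \ref{pin}. If $v$ were bounded on $[0,\infty)\times I$, the i.i.d.\ normal variables $\Gamma_n$ would be bounded. Hence $v$ almost surely leaves every tube of fixed radius around $\{\phi_\xi:\xi\in\R\}$.
\end{remark}

\subsection{Sharpness of the hypotheses}

Without ({\bf A2}) or ({\bf Q2}) the front need not be pinned. In particular, pinning does not hold in the whole class of noises ({\bf Q1}) admitted in \cite{KS}.

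\begin{theorem}\label{sharp}
In each of the following cases there is $p_0>0$ such that
\[
\liminf_{\eps\to0}\ \sup_{t\ge0}\ \P[\,|\xi(t)|>L\,]\ge p_0\qquad\text{for every }L .
\]
\begin{enumerate}
\item[(a)] ({\bf Q2}) holds, $\sigma>0$, and $f''(0)<0$ or $f''(1)>0$.
\item[(b)] $f(v)=v(1-v)(v-\frac12)$, $\eta=0$, the number $\gamma\in(0,\mu)$ is arbitrary, and $W$ is a suitable noise with ({\bf Q1}), $\sigma>0$ and $\sum_k\int g_k^2e^{\gamma|x|}dx<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $\int_0^\infty dx/S(x)<\infty$, so that the scale function is bounded above. Then $\Phi_{0,t}0\to+\infty$ with some probability $2p_0>0$ \cite[Proposition 5.5.22]{KaSh}. Given $L$, choose $\tau\ge1$ with $\P[\Phi_{0,\tau/\eps^2}0>L+1]\ge p_0$. This probability does not depend on $\eps$. Lemma \ref{slow} at $s=0$, together with \eqref{lip}, then gives the claim. It remains to verify the integrability of $1/S$.

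In case (a) we may assume $f''(0)<0$, by reflection. Lemma \ref{sign} gives $S'/S\to+\infty$ at $+\infty$, which suffices.

In case (b), fix $\gamma'\in(\gamma,\mu)$ and an integer $n_*\ge4\mu/(\mu-\gamma')$. Let $W^*$ be a noise satisfying ({\bf Q1}) whose modes lie in $C_c^\infty((-1,1))$ and span a dense subspace of
\[
\Big\{g\in L^2(-1,1):\ \int ge^{-j\mu x}dx=0\ \text{ for }1\le j<n_*\Big\}.
\]
Denote its coefficients by $\beta_*$, $\sigma_*$. On $(-1,1)$, neither $\phi_y'$ nor $e^{\mu x}$ is a linear combination of these exponentials, by analyticity. Hence $\sigma_*>0$, and $\sigma_*^2(y)\asymp e^{-2\mu y}$ as $y\to+\infty$. The expansion $\phi'(x)=\mu\sum_{j\ge1}(-1)^{j-1}je^{-j\mu x}$ for $x>0$ gives $\sigma_*^2(y)\le Ce^{-2n_*\mu|y|}$ for $y\le0$. By Lemma \ref{sign} there is $y_0>0$ with
\[
\beta_*(y)\ge ce^{-\mu|y|}\quad(y\le-y_0),\qquad \beta_*(y)\ge-Ce^{-\mu y}\quad(y\ge-y_0).
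\]

For large $\Lambda$ and independent copies $W^{(n)}$ of $W^*$, let
\[
W=\sum_{n\ge0}e^{-\gamma'n\Lambda/2}\,W^{(n)}(\cdot-n\Lambda).
\]
This noise has the required properties. Its drift is $\beta=\sum_ne^{-\gamma'n\Lambda}\beta_*(\cdot-n\Lambda)$, and $\sigma^2$ is given by the analogous sum.

Put $y_1=\Lambda(\mu+\gamma')/(2\mu)$ and $y_2=(y_1+\Lambda)/2$. Let $\xi=n\Lambda+y$ with $n\ge0$ and $-y_0\le y\le\Lambda-y_0$. Summing the geometric series gives, with constants independent of $n$ and $\Lambda$,
\begin{gather*}
e^{\gamma'n\Lambda}\beta(\xi)\ge ce^{-\gamma'\Lambda-\mu(\Lambda-y)}-Ce^{-\mu y}=e^{-\mu y}\big(ce^{2\mu(y-y_1)}-C\big),\\
ce^{-2\mu y}\le e^{\gamma'n\Lambda}\sigma^2(\xi)\le Ce^{-2\mu y}+Ce^{-2n_*\mu(\Lambda-y)} .
\end{gather*}
Thus $\beta\ge0$ for $y\ge y_1+C$, and the negative part of $\beta/\sigma^2$ has integral at most $Ce^{\mu y_1}$ over one period. Since $n_*(\Lambda-y_2)\ge\Lambda$, we have $\beta/\sigma^2\ge ce^{\mu y_2}$ for $y\in[y_2-1,y_2]$ when $\Lambda$ is large. As $y_2-y_1\to\infty$ with $\Lambda$, we can fix $\Lambda$ so that the integral of $\beta/\sigma^2$ over every period is at least one. Then $S$ grows at least exponentially at $+\infty$, and $1/S$ is integrable there.
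\end{proof}

Three questions remain open. The first is whether pinning holds in the borderline cases $\lambda_i=\mu_i$ and $f''(i)=0$. The second is whether the shape estimate in Theorem \ref{main}(i) also fails in the situations of Theorem \ref{sharp}. The third is whether a closed correction to $\Xi$ reduces the phase error to $O(\eps^2)$ uniformly in time.

\begin{thebibliography}{99}
\bibitem{AM} Z.~P. Adams and J. MacLaurin, \emph{The isochronal phase of stochastic PDE and integral equations: metastability and other properties}, arXiv:2210.10681.
\bibitem{BBB} L. Bertini, S. Brassesco and P. Butt\`a, \emph{Soft and hard wall in a stochastic reaction diffusion equation}, Arch. Ration. Mech. Anal. 190 (2008).
\bibitem{BHH} M. van den Bosch, C.~H.~S. Hamster and H.~J. Hupkes, \emph{Conditional speed and shape corrections for travelling wave solutions to stochastically perturbed reaction-diffusion systems}, arXiv:2502.02164.
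\bibitem{BB} S. Brassesco and P. Butt\`a, \emph{Interface fluctuations for the $D=1$ stochastic Ginzburg--Landau equation with nonsymmetric reaction term}, J. Stat. Phys. 93 (1998).
\bibitem{BDP} S. Brassesco, A. De Masi and E. Presutti, \emph{Brownian fluctuations of the interface in the $D=1$ Ginzburg--Landau equation with noise}, Ann. Inst. H. Poincar\'e Probab. Statist. 31 (1995).
\bibitem{CDO} D. Crisan, P. Dobson and M. Ottobre, \emph{Uniform in time estimates for the weak error of the Euler method for SDEs and a pathwise approach to derivative estimates for diffusion semigroups}, Trans. Amer. Math. Soc. 374 (2021).
\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.
\bibitem{EFHP} A. Etheridge, R. Forien, T. Hughes and S. Penington, \emph{Fluctuations for fully pushed stochastic fronts}, arXiv:2604.00128.
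\bibitem{FM} P.~C. Fife and J.~B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Ration. Mech. Anal. 65 (1977).
\bibitem{Fun} T. Funaki, \emph{The scaling limit for a stochastic PDE and the separation of phases}, Probab. Theory Related Fields 102 (1995).
\bibitem{HH} C.~H.~S. Hamster and H.~J. Hupkes, \emph{Stability of travelling waves on exponentially long timescales in stochastic reaction-diffusion equations}, arXiv:2003.02044.
\bibitem{KaSh} I. Karatzas and S.~E. Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.
\bibitem{KS} J. Kr\"uger and W. Stannat, \emph{A multiscale-analysis of stochastic bistable reaction-diffusion equations}, arXiv:1701.01688.
\bibitem{KvW} C. Kuehn and J. van Winden, \emph{Synchronization by noise for traveling pulses}, arXiv:2501.13565.
\bibitem{Mac} J. MacLaurin, \emph{Metastability of waves and patterns subject to spatially-extended noise}, arXiv:2006.12627.
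\bibitem{OR} F. Otto and M.~G. Reznikoff, \emph{Slow motion of gradient flows}, J. Differential Equations 237 (2007).
\bibitem{St} W. Stannat, \emph{Stability of travelling waves in stochastic bistable reaction-diffusion equations}, arXiv:1404.3853.
\bibitem{XZZ} W. Xu, W. Zhao and S. Zhou, \emph{Interface fluctuations for 1D stochastic Allen--Cahn equation revisited}, arXiv:2402.19070.
\end{thebibliography}

\end{document}
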